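\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbp}{\mathbb P}
\newcommand{\mcl}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\Lam}{\Lambda}
\newcommand{\hT}{\hat T}
\newcommand{\md}[1]{\lvert #1\rvert_{2\pi}}

\title{Quenched limit theorems to all orders for random hyperbolic dynamical systems}
\author{Claude}
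\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Birkhoff sums along ergodic sequences of maps chosen near a transitive Anosov diffeomorphism $T$, in any dimension. For smooth data with positive variance we obtain quenched expansions of every order in the central limit theorem and throughout the open range of large deviations, together with a local limit theorem on intervals of any polynomially small length. No aperiodicity, Diophantine or bunching condition is imposed. We only require that the action of $T$ on first cohomology has no root of unity as an eigenvalue. This holds for all known Anosov diffeomorphisms, and we show that it is necessary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Dragi\v cevi\'c, Froyland, Gonz\'alez-Tokman and Vaienti \cite{DFGV} proved three quenched limit theorems for cocycles $T^{(n)}_\om=T_{\sigma^{n-1}\om}\circ\dots\circ T_\om$ of maps close to a transitive Anosov diffeomorphism. These are a large deviation principle for sufficiently small deviations, a central limit theorem (CLT), and a local central limit theorem (LCLT). The last is conditional on a decay hypothesis, called (L), for the twisted transfer operators.

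Let us recall what limits the precision of such results. The spectral method describes the characteristic function of a Birkhoff sum $S_n$ at frequencies $t$ near $0$, and (L) controls it on compact sets of frequencies. To resolve the law of $S_n$ at scale $n^{-b}$ one needs all $|t|\le n^b$. A bound of the form $\exp(-cn|t|^{-A})$ gives this only for $b<1/A$. In the present paper we prove such a bound with $A$ inversely proportional to the smoothness of the data, and hence arbitrarily small in the $C^\infty$ case. The bound holds for all Gibbs measures, so it survives exponential tilting.

Let $X$ be a compact connected $C^\infty$ Riemannian manifold of dimension $d$, let $r\in\{2,3,\dots,\infty\}$, and let $T$ be a transitive $C^r$ Anosov diffeomorphism of $X$. Let $\mathcal U$ be a sufficiently small $C^1$ neighbourhood of $T$. The driving $\sigma$ is any invertible ergodic transformation of a probability space $(\Om,\bbp)$. We consider measurable families of maps $T_\om\in\mathcal U$ and observables $g_\om\colon X\to\R$ whose $C^r$ norms are bounded uniformly in $\om$. For $r=\infty$ this means that each $C^k$ norm is bounded.

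Let $(\mu_\om)$ be the equivariant Gibbs measures of a measurable, uniformly H\"older family of potentials $\psi_\om$ (see \S\ref{sec:gibbs}). The measures in \cite{DFGV} correspond to $\psi_\om=-\log|\det DT_\om|_{E^u_\om}|$. We assume $\int g_\om\,d\mu_\om=0$ and, suppressing $\om$ from the notation, put
\[
S_n=\sum_{k=0}^{n-1}g_{\sigma^k\om}\circ T^{(k)}_\om,\qquad
\Lam_n(\theta)=\log\int e^{\theta S_n}d\mu_\om,\qquad
R_n(a)=\sup_{\theta\in\R}\big(na\theta-\Lam_n(\theta)\big).
\]
Let $s_n^2=\Lam_n''(0)$ be the variance of $S_n$. The limits
\[
\Sigma^2=\lim\frac{s_n^2}n,\qquad a_-=\lim\frac{\min S_n}n,\qquad a_+=\lim\frac{\max S_n}n
\]
exist almost surely and are non-random. Our one topological hypothesis is
\begin{equation}\tag{H}
\text{no eigenvalue of } T^*\colon H^1(X;\R)\to H^1(X;\R)\text{ is a root of unity.}
\end{equation}
By the Franks--Manning theorem \cite{Ma}, (H) is automatic on tori and on all infranilmanifolds, and thus on every manifold known to carry an Anosov diffeomorphism. See also Hirsch \cite{Hi}.

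In Theorems \ref{thm:ld}--\ref{thm:llt} we assume (H) and $\Sigma^2>0$, and $b$ is any real number with
\[
0<b\le b_0r .
\]
Here $b_0>0$ depends only on $T$, $\mathcal U$, the H\"older exponent and bound of $\psi$, the $C^1$ bound of $g$, and the compact set $J$ in the statement. In particular, \emph{$b$ is arbitrary when $r=\infty$}. All estimates hold for $\bbp$-a.e.\ $\om$ and all sufficiently large $n$ (depending on $\om$), with non-random implied constants. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function.

\begin{mainthm}[Quenched large deviations to all orders]\label{thm:ld}
We have $a_-<0<a_+$, and on $(a_-,a_+)$ the functions $R_n/n$ converge to a non-random, real-analytic, strictly convex function vanishing only at $0$. Uniformly for $a$ in a compact set $J\subset(0,a_+)$, with $\theta$ defined by $\Lam_n'(\theta)=na$,
\[
\mu_\om(S_n>na)=\frac{e^{-R_n(a)}}{\theta\sqrt{2\pi\Lam_n''(\theta)}}
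\Big(1+\sum_{1\le j<b}\frac{d_{j,\om,n}(a)}{n^j}+O(n^{-b})\Big).
\]
The coefficients $d_{j,\om,n}(a)$ are bounded, and are explicit functions of $\theta$ and of the derivatives of $\Lam_n/n$ at $\theta$.
\end{mainthm}

For $a>a_+$ the event is eventually empty, so only the endpoint $a_+$ is left out.

\begin{mainthm}[Quenched central limit theorem to all orders]\label{thm:clt}
Let $P_{j,\om,n}$ be the Edgeworth polynomials formed from the cumulants of $S_n$. Their coefficients are bounded, and
\[
\sup_{x\in\R}\Big|\mu_\om(S_n\le xs_n)-\Phi(x)-\sum_{1\le j<2b+1}n^{-j/2}P_{j,\om,n}(x)\varphi(x)\Big|=O(n^{-1/2-b}).
\]
\end{mainthm}

\begin{mainthm}[Quenched local central limit theorem]\label{thm:llt}
Uniformly over intervals $I\subset[-1,1]$, over $y\in\R$, and over $a$ in a compact set $J\subset(a_-,a_+)$, with $\Lam_n'(\theta)=na$,
\begin{align}
s_n\,\mu_\om(y+S_n\in I)&=|I|\,\varphi(y/s_n)+O\big(|I|n^{-1/2}+n^{-b}\big),\label{eq:llt1}\\
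\sqrt{2\pi\Lam_n''(\theta)}\,e^{R_n(a)}\mu_\om(S_n-na\in I)&=\int_Ie^{-\theta x}dx+O\big(|I|n^{-1}+n^{-b}\big).\label{eq:llt2}
\end{align}
\end{mainthm}

Already for $r=2$, which covers the smooth setting of \cite{DFGV}, this gives the LCLT without (L) and with a polynomial rate. For $r=\infty$ it gives asymptotics on intervals of length $n^{-k}$ for every $k$. Hypothesis (H) cannot be weakened.

\begin{mainthm}[Necessity of (H)]\label{thm:nec}
If (H) fails, there are a periodic driving and a centred $C^r$ observable, with $T_\om\equiv T$ and $\Sigma^2>0$, for which the LCLT fails even on fixed intervals.
\end{mainthm}

We now discuss earlier work. Large deviations on the logarithmic scale for random subshifts and expanding maps go back to Kifer \cite{Ki}. In the setting of \cite{DFGV}, Dragi\v cevi\'c and Hafouta \cite{DrH} obtained Berry--Esseen bounds and, under a hypothesis of type (L), the first Edgeworth correction and exact asymptotics for small deviations. The closest result is that of Dolgopyat and Hafouta \cite{DoH}. They prove the LCLT and the first Edgeworth correction, with error $o(n^{-1/2})$, for irreducible observables, and they verify irreducibility on tori. They need only H\"older observables and allow non-random sequences, which we do not.

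Expansions of higher order have been derived from assumptions on large frequencies in \cite{Ha1} for random systems and in \cite{FL,FH,FP} for deterministic ones. Dong and Qiao \cite{DQ} reach all orders for nilmanifold automorphisms, against Schwartz test functions, and Castorrini and Fernando \cite{CF} treat a class of partially hyperbolic maps. To our knowledge, Theorems \ref{thm:ld}--\ref{thm:llt} with arbitrary $b$ are new even for a single Anosov map in dimension at least three without bunching assumptions.

The use of approximate eigenfunctions and of the temporal distance function is due to Dolgopyat \cite{Do1,Do2}. The main new step is Proposition \ref{prop:key}. It uses interpolation on grids of leaves, an idea of Journ\'e \cite{Jo}. Polynomial approximation along leaves is also central to the work of Tsujii and Zhang \cite{TZ} on three-dimensional Anosov flows, and to that of Wu \cite{Wu} on contact and frame flows, where coordinates at the two ends of an orbit segment also appear. For those deterministic systems they obtain a decay rate independent of the frequency. We do not prove such a rate, so exponentially short intervals are not reached. We also do not treat the piecewise hyperbolic maps of \cite{DFGV}, and we do not decide whether (H) can fail.

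\section{Preliminaries}

It suffices to treat finite $r$, and we do so from now on. Constants $C,c>0$ may change from line to line. They may depend on $r$ and on the uniform bounds for the data, but not on $\om$, $n$, $\theta$ or $t$. We call a constant \emph{structural} if it depends only on $T$, $\mathcal U$ and the class of potentials fixed in \S\ref{sec:gibbs}. Structural constants do not depend on $r$.

Given $\om$, we write $g_k=g_{\sigma^k\om}$ and $x_k=T^{(k)}_\om x$ for $k\in\Z$, and
\[
B_{l,m}(x,\delta)=\{y: d(x_k,y_k)\le\delta\text{ for }l\le k\le m\}.
\]
We use the following standard facts, see \cite[Chapters 6, 18, 19]{KH} and \cite{Liu}. They hold uniformly in $\om$, with structural $\lambda,\alpha\in(0,1)$ and a small $\ep_0>0$, and all the objects are measurable in $\om$.
\begin{enumerate}[(P1)]
\item The local stable and unstable manifolds $W^s(x),W^u(x)$ are uniformly transverse, uniformly $C^r$ discs of dimensions $d_s,d_u$. For $k\ge0$, the derivatives of orders $1,\dots,r$ of $T^{(k)}_\om|_{W^s(x)}$ and $T^{(-k)}_\om|_{W^u(x)}$ are at most $C\lambda^k$. If $d(x_k,y_k)\le\ep_0$ for all $k\ge0$ (resp.\ $k\le0$), then $y\in W^s(x)$ (resp.\ $y\in W^u(x)$).
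\item For $d(x,y)\le\ep_0$ the set $W^s(x)\cap W^u(y)$ is one point $[x,y]$. It lies within $Cd(x,y)$ of $x$ and is $\alpha$-H\"older in $(x,y)$.
\item There are homeomorphisms $h_\om$ close to the identity, with $h_\om^{\pm1}$ $\alpha$-H\"older, such that $T_\om h_\om=h_{\sigma\om}T$.
\end{enumerate}
We fix $\ep>0$ much smaller than $\ep_0$.

Take a Markov partition $\cM$ for $T$ of very small diameter \cite{Bo}. Its boundary is $\partial\cM=\partial^s\cup\partial^u$, with $T\partial^s\subset\partial^s$ and $T^{-1}\partial^u\subset\partial^u$. Let $(Y,\hT)$ be the associated two-sided subshift, which is mixing because $X$ is connected, and let $\pi\colon Y\to X$ be the coding. Put $\pi_k=h_{\sigma^k\om}\circ\pi$, so that $\pi_k\hT^k\xi=(\pi_0\xi)_k$.

\section{Building the cocycle $\mcl$}

\subsection{Gibbs measures}\label{sec:gibbs}
Fix a H\"older exponent and a bound $K$. Call a sequence $(\psi_k)_{k\in\Z}$ of real functions on $X$ \emph{admissible} if their H\"older norms are at most $K$. For a function $f$ on the one-sided shift, let $|f|$ be its H\"older seminorm, with a fixed small exponent, and let $\|f\|=\|f\|_\infty+|f|$.

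The next statement is the sequential Ruelle--Perron--Frobenius theorem \cite{HK,Ha2}, combined with Sinai's reduction to one-sided potentials. See \cite{DoH} for two-sided sequential shifts and \cite{Ru} for the formulation by conditional probabilities.

\begin{thm}\label{thm:rpf}
For each admissible sequence there is a unique probability $\nu$ on $Y$ with the following property. Given the symbols outside a finite interval, the conditional probabilities of two sequences $\xi,\xi'$ have ratio
$\exp\sum_{k}\big(\psi_k(\pi_k\hT^k\xi)-\psi_k(\pi_k\hT^k\xi')\big)$.
There are bounded numbers $\varpi_k$ such that
\begin{equation}\label{eq:gibbs}
\nu[\xi_l\dots\xi_m]\asymp\Pi_{l,m}(\pi_0\xi),\qquad \Pi_{l,m}(x):=\exp\sum_{k=l}^m(\psi_k(x_k)-\varpi_k).
\end{equation}
Let $\nu_k$ be the law of $(\xi_k,\xi_{k+1},\dots)$. The conditional expectation of $f(\xi_k,\xi_{k+1},\dots)$ given $(\xi_{k+1},\xi_{k+2},\dots)=\zeta$ is
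\[
\mcl_kf(\zeta)=\sum_{\hT\zeta'=\zeta}e^{\bar\psi_k(\zeta')}f(\zeta'),
\]
where $\|\bar\psi_k\|\le C$. The operators $\mcl_{l,m}=\mcl_{m-1}\cdots\mcl_l$ satisfy
\begin{equation}\label{eq:dec}
\|\mcl_{l,m}f-\nu_l(f)\|\le Ce^{-c(m-l)}\|f\|.
\end{equation}
All constants here are structural.
\end{thm}

The uniqueness is the usual one in dimension one: two such measures are comparable on cylinders, whereas distinct extremal ones are mutually singular.

Let $\mathcal G_\om$ be the set of all measures $(\pi_0)_*\nu$ obtained from admissible sequences. Note that $(\pi_j\hT^j)_*\nu\in\mathcal G_{\sigma^j\om}$. The measure $\mu_\om$ is the one given by $\psi_k=\psi_{\sigma^k\om}$, and it is equivariant by uniqueness.

For the geometric potential, $\mu_\om$ is the random SRB measure \cite{Liu} used in \cite{DFGV}. Indeed, the measure there is the limit of the images of normalized volume under $T^{(n)}_{\sigma^{-n}\om}$. The volume lemma and \eqref{eq:gibbs} bound this limit by $C\mu_\om$. Its density is invariant under the skew product, so it equals $1$ by \eqref{eq:dec}.

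\begin{lemma}\label{lem:meas}
There is a structural $M$ such that every $\mu=(\pi_0)_*\nu\in\mathcal G_\om$ satisfies the following, for $0<\delta\le\ep_0$.
\begin{enumerate}[(a)]
\item $c\,\delta^M\Pi_{l,m}(x)\le\mu(B_{l,m}(x,\delta))\le C\,\Pi_{l,m}(x)$, and $\Pi_{l,m}\asymp\Pi_{l,m}(x)$ on $B_{l,m}(x,\ep_0)$.
\item $(\mu\times\mu)\{(x,y):d(x,y)\le3\ep,\ [x,y]\in E\}\le C\mu(E)$ for every Borel set $E$.
\item $\nu\{\xi:d(\pi\hT^k\xi,\partial\cM)\le\delta\}\le C\delta^c$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The last assertion is bounded distortion. If $\pi_0\xi=x$, then the ball contains $\pi_0[\xi_{l-q}\dots\xi_{m+q}]$ for some $q=O(\log(1/\delta))$, with a structural constant. This gives the lower bound.

For the upper bound it suffices to show that a cylinder on $[l,m]$ whose image meets the ball is determined by its first and last symbols. Suppose two such words share these symbols. Extend the first to a sequence which is the only coding of its image, and substitute the second word for the first. By expansivity the new sequence has the same image, so the words coincide.

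(b) If $[x,y]\in\pi_0[\xi_{-q}\dots\xi_q]$, then $x\in B_{0,q}(\pi_0\xi,\ep_0)$ and $y\in B_{-q,0}(\pi_0\xi,\ep_0)$. By (a), such pairs have measure at most $C\nu[\xi_{-q}\dots\xi_q]$. Every open set containing $\pi_0^{-1}E$ is a disjoint union of such cylinders, and $\nu$ is outer regular.

(c) Fix a word whose centred cylinder is mapped by $\pi$ to a set at positive distance from $\partial\cM$. By \eqref{eq:gibbs} and mixing, it is absent from a given window of length $q$ with probability at most $Ce^{-cq}$. If it occurs both in $[k-q,k]$ and in $[k,k+q]$, then $d(\pi\hT^k\xi,\partial\cM)\ge ce^{-Cq}$. This follows from the invariance of $\partial^u$ and $\partial^s$, since $T^{\pm1}$ are Lipschitz.
\end{proof}

\subsection{The twisted cocycle}\label{sec:twisted}
Fix $\Theta>0$. Given $\om$, $n$ and $|\theta|\le\Theta$, put $\tilde g_k=g_k$ for $0\le k<n$ and $\tilde g_k=0$ otherwise. We choose $K$ so that all the sequences $\psi_{\sigma^k\om}+\theta\tilde g_k$ are admissible. From now on $\nu$ and $\mcl_k$ refer to this sequence. By uniqueness in Theorem \ref{thm:rpf},
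\[
(\pi_0)_*\nu=\mu^\theta:=e^{\theta S_n-\Lam_n(\theta)}\mu_\om .
\]

Let $\xi^\circ$ be obtained from $\xi$ by replacing its negative coordinates with a fixed past depending only on $\xi_0$. Following Sinai, set
\[
\gamma_k(\xi)=\sum_{i\ge0}\big(\tilde g_{k+i}(\pi_{k+i}\hT^i\xi)-\tilde g_{k+i}(\pi_{k+i}\hT^i\xi^\circ)\big),\qquad
g_k^+=\tilde g_k\circ\pi_k-\gamma_k+\gamma_{k+1}\circ\hT .
\]
These functions are uniformly H\"older, and $g_k^+$ depends only on nonnegative coordinates. Moreover $\gamma_n=0$, and $\|\gamma_k\|_\infty+\|g_k^+\|_\infty\le Ce^{ck}$ for $k<0$. Therefore $S_n\circ\pi_0=\sum_{k<n}g_k^+\circ\hT^k$. With $\mcl^z_kf=\mcl_k(e^{zg_k^+}f)$ and $\mcl^z_{l,m}=\mcl^z_{m-1}\cdots\mcl^z_l$, we get
\begin{equation}\label{eq:coding}
\int e^{zS_n}d\mu^\theta=\lim_{l\to-\infty}\nu_n(\mcl^z_{l,n}1),\qquad z\in\mathbb C.
\end{equation}

\begin{lemma}\label{lem:LY}
There is $C_0$ such that, for all real $t$,
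\[
\|\mcl^{it}_{l,m}f\|_\infty\le\|f\|_\infty,\qquad
|\mcl^{it}_{l,m}f|\le C_0|t|\,\|f\|_\infty+C_0e^{-c(m-l)}|f| .
\]
\end{lemma}

\begin{proof}
The first bound holds since $\mcl_k1=1$. Pairing inverse branches gives the usual Lasota--Yorke inequality, which is the second bound with $1+|t|$ in place of $|t|$. For $|t|\le1$, write
\[
\mcl^{it}_{l,m}=\mcl_{l,m}+\sum_{k=l}^{m-1}\mcl_{k+1,m}(\mcl_k^{it}-\mcl_k)\mcl^{it}_{l,k}.
\]
By \eqref{eq:dec} we have $|\mcl_{k,m}f|\le Ce^{-c(m-k)}|f|$, and also $\|\mcl_k^{it}-\mcl_k\|\le C|t|$. Applying the usual inequality to $\mcl^{it}_{l,k}$ and summing gives the claim.
\end{proof}

\section{Absence of resonances}

\subsection{The temporal distance function}
For $y\in W^s(x)$ and $y\in W^u(x)$ respectively, put
\[
H^s(x,y)=\sum_{k\ge0}\big(g_k(y_k)-g_k(x_k)\big),\qquad
H^u(x,y)=-\sum_{k<0}\big(g_k(y_k)-g_k(x_k)\big).
\]
By (P1), these functions have uniformly bounded $C^r$ norms along the leaves. Define
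\[
\Gamma_\om(x,y)=H^s(x,[x,y])+H^u([x,y],y)
\]
and the temporal distance function
\begin{equation}\label{eq:Delta}
\Delta_\om(x,y)=\Gamma_\om(x,y)+\Gamma_\om(y,x)
=\sum_{k\in\Z}\big(g_k([x,y]_k)+g_k([y,x]_k)-g_k(x_k)-g_k(y_k)\big).
\end{equation}
The $k$-th term of $\Gamma_\om$ is $O(\lambda^{|k|})$, and its H\"older constant grows at most exponentially in $|k|$, at a structural rate. After decreasing the structural constant $\alpha$, the functions $\Gamma_\om$ and $\Delta_\om$ are therefore uniformly $\alpha$-H\"older. Also, $\Delta_\om(x,y)=0$ if $x$ and $y$ lie on one local leaf. Put $\|\Delta_\om\|=\max_{d(x,y)\le\ep}|\Delta_\om(x,y)|$, and let $\md{\cdot}$ denote the distance to $2\pi\Z$.

\begin{defn}
We say that $\om$ is \emph{$(t,\eta,\tau)$-resonant} if there are $\mu\in\mathcal G_\om$, a Borel set $E$ with $\mu(E)\le\tau$, and a function $u\colon X\setminus E\to\R$ such that
\[
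\md{u(y)-u(x)-tH^*(x,y)}\le\eta\qquad\text{whenever }x,y\notin E,\ y\in W^*(x),\ *\in\{s,u\}.
\]
\end{defn}

\begin{lemma}\label{lem:chain}
Let $x^0,\dots,x^q=x^0$, $q\ge2$, satisfy $d(x^i,x^{i+1})\le\ep$, and let $\delta\le\ep$. If $\om$ is $(t,\eta,\tau)$-resonant and $\tau\le c\delta^{2M}/q$, then there are points $y^i$ with $d(y^i,x^i)\le\delta$ and $y^q=y^0$ such that
$\md{t\sum_{i<q}\Gamma_\om(y^i,y^{i+1})}\le2q\eta$.
\end{lemma}

\begin{proof}
Choose $y^0,\dots,y^{q-1}$ independently, according to $\mu$ conditioned on the $\delta$-balls. By Lemma \ref{lem:meas}(a),(b), the probability that some $y^i$ or $[y^i,y^{i+1}]$ lies in $E$ is at most $Cq\delta^{-2M}\tau<1$. When none does, add the $2q$ relations for $u$.
\end{proof}

To exploit the H\"older continuity of $\Delta_\om$ through this lemma, one must take $\delta$ to be a fixed negative power of $|t|$. The main result of this section avoids that loss.

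\begin{proposition}\label{prop:key}
There are structural $r_0,A_0$ with the following property. If $r\ge r_0$ and $\kappa>0$, there is $t_0$ such that for $|t|\ge t_0$, no $\om$ with $\|\Delta_\om\|\ge\kappa$ is $(t,|t|^{-2/r},|t|^{-A_0/r})$-resonant.
\end{proposition}

The idea is as follows. Resonance puts $t\Delta_\om$ close to $2\pi\Z$ on a grid of leaves. On very thin rectangles the nearest multiple of $2\pi$ is zero. We widen the rectangles one iterate at a time by polynomial extrapolation. Each step multiplies the error by a constant, but closeness to $2\pi\Z$ then restores the original error, so the losses do not accumulate.

\subsection{An interpolation lemma}
We call a set \emph{$\delta$-dense} if every point of the unit cube $[-1,1]^k$ is within $\delta$ of it. Given $D$, there is $\delta>0$ such that every $\delta$-dense set contains a bounded number of points $w_i$ with
\begin{equation}\label{eq:lagrange}
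Q=\sum_iQ(w_i)\,\ell_i\qquad\text{for all polynomials $Q$ of degree at most $D$},
\end{equation}
where the $\ell_i$ are polynomials of degree at most $D$ with bounded coefficients. Indeed, unisolvence of a finite set is an open condition. In particular, the coefficients of $Q$ are bounded by a constant times its supremum on the dense set.

\begin{lemma}\label{lem:journe}
Let $r\ge4$ and $L\ge1$. There are $D,C,\rho_0$ such that the following holds for $0<\rho<\rho_0$. For $U\in\cA$ and $V\in\cB$, let $v_U,v_{UV}\in[-L,L]^{d_s}$, $w_V,w_{UV}\in[-L,L]^{d_u}$ and $F_{UV}\in\R$ satisfy:
\begin{enumerate}[(i)]
\item $\{v_U\}$ and $\{w_V\}$ are $L\rho$-dense, $|v_{UV}-v_U|+|w_{UV}-w_V|\le L\rho$, and $|F_{UV}|\le L\rho^{-r/2}$;
\item for each $U$ there are polynomial maps $\zeta_U,q_U$ of degree at most $r$ such that, for all $V$,
\[
|v_{UV}-\zeta_U(w_{UV})|\le L\rho^{r-1},\qquad |F_{UV}-q_U(w_{UV})|\le L\rho;
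\]
\item the same holds for each $V$, with the roles of $v$ and $w$ exchanged.
\end{enumerate}
Then there is a polynomial $P$ of degree at most $D$, with coefficients at most $C\rho^{-r/2}$, such that $|F_{UV}-P(v_{UV},w_{UV})|\le C\rho$ for all $U,V$.
\end{lemma}

\begin{proof}
Suppose $P$ has bounded degree and coefficients $O(\rho^{-r/2})$. Put $e_{UV}=F_{UV}-P(v_{UV},w_{UV})$ and $\mathcal E=\sup|e_{UV}|=O(\rho^{-r/2})$. We construct another such polynomial whose error is $O(\rho\mathcal E+\rho)$.

The polynomial $Q_U(w)=q_U(w)-P(\zeta_U(w),w)$ has bounded degree. Since $\rho^{-r/2}\rho^{r-1}\le\rho$, we have $e_{UV}=Q_U(w_{UV})+O(\rho)$. By \eqref{eq:lagrange}, the coefficients of $Q_U$ are $O(\mathcal E+\rho)$. Define $Q_V(v)$ symmetrically. Then (i) gives
\[
e_{UV}=Q_U(w_V)+O(\rho\mathcal E+\rho)=Q_V(v_U)+O(\rho\mathcal E+\rho).
\]
Choose $V_i$ so that \eqref{eq:lagrange} holds with nodes $w_{V_i}$ for the degree of the $Q_U$. Up to errors $O(\rho\mathcal E+\rho)$,
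\[
e_{UV}\approx\sum_i\ell_i(w_V)Q_U(w_{V_i})\approx\sum_i\ell_i(w_V)e_{UV_i}\approx\tilde P(v_U,w_V)\approx\tilde P(v_{UV},w_{UV}),
\]
where $\tilde P(v,w)=\sum_i\ell_i(w)Q_{V_i}(v)$ has coefficients $O(\mathcal E+\rho)$. Thus $P+\tilde P$ is the required polynomial.

Start from $P=0$ and repeat this step $r$ times. The error becomes $O(\rho)$. All degrees and constants depend only on $r$, $L$ and the dimensions.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Put $\rho=|t|^{-2/r}$, so that $|t|=\rho^{-r/2}$. We assume throughout that $\rho$ is small. Let $n_0$ be the least integer with $\lambda^{n_0}\le\rho$, and let $N=\lceil rn_0/\alpha\rceil$. Choose a structural $M_1\ge2$ such that $\rho^{M_1}\operatorname{Lip}(T^{(n)}_\om)\le\rho^2$ for $0\le n\le n_0$. Set
\[
M_2=3M_1/\alpha^3,\quad r_0=6M_1/\alpha,\quad \beta=\rho^{M_2},\quad\tau=\beta^{3M+d+1},\quad A_0=2M_2(3M+d+1).
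\]
Then $\tau=|t|^{-A_0/r}$ and $\beta\le\rho^2$. Suppose that $\om$ is $(t,\rho,\tau)$-resonant, with data $\mu,E,u$. We show that $\|\Delta_\om\|\le C\rho$, which proves the proposition.

\smallskip
\emph{Step 1: a grid that avoids $E$.} Fix any $p^*\in X$. By Fubini's theorem and Lemma \ref{lem:meas}(a), the function
\[
\Xi_{m,n}(p)=\mu\big(E\cap B_{-m,n}(p,\ep_0)\big)\big/\Pi_{-m,n}(p)
\]
has $\mu$-integral at most $C\tau$. Hence there is $p$ with $d(p,p^*)\le\beta$ and
\begin{equation}\label{eq:goodp}
\sum_{0\le m,n\le N}\Xi_{m,n}(p)\le CN^2\beta^{-M}\tau .
\end{equation}

Near each $p_k$ use exponential coordinates whose axes are the stable and unstable spaces at $p_k$, and divide these coordinates by $\rho$. Let $v^m(z)\in\R^{d_s}$ be the stable coordinate of $z_{-m}$, and $w^n(z)\in\R^{d_u}$ the unstable coordinate of $z_n$. Fix $\beta$-dense subsets $\mathcal N^s,\mathcal N^u$ of the two unit cubes, with $\#\mathcal N^s\cdot\#\mathcal N^u\le C\beta^{-d}$. Put
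\[
\cA_m=\{m\}\times\mathcal N^s\quad(0\le m\le N),\qquad
\cB_n=\{n\}\times\mathcal N^u\quad(n_0\le n\le N),
\]
and let $\cA$ and $\cB$ be the unions of these sets.

For $V=(n,w)\in\cB$, let $q$ be the point with $q_n\in W^u(p_n)$ and $w^n(q)=w$. Draw $x_V$ from $\mu$ conditioned on $B_{0,n}(q,\beta)$. For $U=(m,v)\in\cA$, let $q'$ be the point with $q'_{-m}\in W^s(p_{-m})$ and $v^m(q')=v$. Draw $y_U$ from $\mu$ conditioned on $B_{-m,0}(q',\beta)$. All draws are independent. We identify $U$ with the plaque $W^u(y_U)$ and $V$ with the plaque $W^s(x_V)$. They meet at
\[
z_{UV}=[x_V,y_U]\in B_{-m,n}(p,C\rho).
\]
Apply Lemma \ref{lem:meas}(b) to $E\cap B_{-m,n}(p,\ep_0)$, and Lemma \ref{lem:meas}(a) to the two conditioning sets. It follows that $z_{UV}\in E$ with probability at most $C\beta^{-2M}\Xi_{m,n}(p)$. By \eqref{eq:goodp}, these probabilities sum to at most $CN^2\beta<1$. We fix an outcome in which no $z_{UV}$ lies in $E$.

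For $U=(m,v)$ and $V=(n,w)$ we claim that
\begin{equation}\label{eq:pos}
|w^n(z_{UV})-w|+|v^m(z_{UV})-v|+|v^0(z_{UV})-v^0(y_U)|\le C\rho .
\end{equation}
At time $n$ the orbits of $z_{UV}$ and $x_V$ are within $C\rho\lambda^n\le C\rho^2$, which bounds the first term. The points $z_{UV}$ and $[p,y_U]$ lie on $U$ and stay $C\rho$-close until time $n$, so they are within $C\rho\lambda^n$. Also $[p,y_U]=[q',y_U]$ is within $C\beta$ of $y_U$. Thus $d(z_{UV},y_U)\le C\rho^2$, and backward contraction along $U$ bounds the other two terms.

\smallskip
\emph{Step 2: the defect.} Fix $U_*\in\cA_N$ and $V_*\in\cB_N$, and put $z_*=z_{U_*V_*}$. Define functions on the plaques $U$ and $V$ by
\[
f_U(z)=tH^s(z_*,z_{UV_*})+tH^u(z_{UV_*},z),\qquad
f_V(z)=tH^u(z_*,z_{U_*V})+tH^s(z_{U_*V},z),
\]
and let
\[
\mathcal D(U,V)=f_U(z_{UV})-f_V(z_{UV})=t\Delta_\om(z_*,z_{UV}).
\]
The four corners avoid $E$, so $\md{\mathcal D(U,V)}\le4\rho$. Consequently,
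\begin{equation}\label{eq:reset}
|\mathcal D(U,V)|\le\pi\quad\Longrightarrow\quad|\mathcal D(U,V)|\le4\rho .
\end{equation}
If $V\in\cB_N$, then $d(z_{UV},z_{UV_*})\le C\lambda^N$ and $\Delta_\om(z_*,z_{UV_*})=0$. Hence $|\mathcal D(U,V)|\le C|t|\lambda^{\alpha N}\le C\rho^{r/2}$. The same holds if $U\in\cA_N$. We shall prove that
\begin{equation}\label{eq:claim}
|\mathcal D(U,V)|\le4\rho\qquad\text{for all }U\in\cA,\ V\in\cB .
\end{equation}

\smallskip
\emph{Step 3: widening the rectangles.} Assume \eqref{eq:claim} on $\cA\times\cB_n$ for some $n>n_0$. We deduce it on $\cA\times\cB_{n-1}$. No constant below depends on $m$ or $n$.

For fixed $U$, the points $z_{UV}$ with $V\in\cB_n\cup\cB_{n-1}$ stay $C\rho$-close to the orbit of $p$ until time $n$. By (P1), they lie on one piece of $U$ parametrized by $w^n\in[-L,L]^{d_u}$, where $L$ is a constant. Likewise, for fixed $V\in\cB_n\cup\cB_{n-1}$ and $0\le m\le N$, the points $z_{UV}$ with $U\in\cA_{m'}$, $m'\ge m-1$, lie on one piece of $V$ parametrized by $v^m\in[-L,L]^{d_s}$.

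Before division by $\rho$, these parametrizations are uniformly $C^r$ by (P1), both at time $0$ and at time $n$. Taylor's theorem therefore gives the following on each piece.
\begin{enumerate}[(T1)]
\item The functions $v^0$ and $w^n$ are bounded, and are within $C\rho^{r-1}$ of polynomials of degree at most $r$ in the parameter.
\item The function $f_U$, or $f_V$, is within $C|t|\rho^r\le C\rho$ of such a polynomial.
\end{enumerate}

Apply Lemma \ref{lem:journe}, with a larger $L$, to $\cA\times\cB_n$ and
\[
v_U=v^0(y_U),\qquad w_{(n,w)}=w,\qquad(v_{UV},w_{UV})=(v^0,w^n)(z_{UV}),\qquad F_{UV}=f_U(z_{UV}).
\]
Hypothesis (i) follows from \eqref{eq:pos}, and (ii) from (T1) and (T2). Hypothesis (iii) follows in the same way, because $F_{UV}=f_V(z_{UV})+O(\rho)$ by the inductive assumption. We obtain a polynomial $P$ of bounded degree with coefficients $O(|t|)$. Put $\mathcal P=P(v^0,w^n)$. By (T1), on each piece $\mathcal P$ is within $C|t|\rho^{r-1}\le C\rho$ of a polynomial of bounded degree in the parameter.

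On the piece of $U$, the function $f_U-\mathcal P$ is thus within $C\rho$ of a polynomial of bounded degree. It is $O(\rho)$ at the points $z_{UV}$, $V\in\cB_n$, whose parameters are $C\rho$-dense. By \eqref{eq:lagrange} it is $O(\rho)$ on the whole piece. Hence
\begin{equation}\label{eq:DP}
\mathcal D(U,V)=(\mathcal P-f_V)(z_{UV})+O(\rho),\qquad U\in\cA,\ V\in\cB_{n-1}.
\end{equation}

Now fix $V\in\cB_{n-1}$. We prove $|\mathcal D(U,V)|\le4\rho$ for $U\in\cA_m$ by downward induction on $m$. The case $m=N$ is in Step 2. Suppose it holds for some $m\ge1$. On the piece of $V$ parametrized by $v^m$, the function $\mathcal P-f_V$ is within $C\rho$ of a polynomial of bounded degree. By \eqref{eq:DP} it is $O(\rho)$ at the points $z_{UV}$, $U\in\cA_m$, and by \eqref{eq:pos} their parameters are $C\rho$-dense. So it is $O(\rho)$ on the whole piece. Then \eqref{eq:DP} gives $|\mathcal D(U,V)|\le C\rho\le\pi$ for $U\in\cA_{m-1}$, and \eqref{eq:reset} improves this to $4\rho$. This completes both inductions and proves \eqref{eq:claim}.

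\smallskip
\emph{Step 4: rectangles of unit size.} By \eqref{eq:Delta}, the number $t\Delta_\om(z_{UV},z_{U'V'})$ is an alternating sum of four values of $\mathcal D$. It is therefore at most $16\rho$ in modulus.

Let $d(x,p^*)\le\rho^{M_1}$. By the choice of $M_1$, the coordinate $w^{n_0}([x,p])$ lies in the unit cube. So $[x,p]$ is within $C\beta$ of some $x_V$ with $V\in\cB_{n_0}$. Similarly $[p,x]$ is within $C\beta$ of some $y_U$ with $U\in\cA_0$. Since $x=[[x,p],[p,x]]$, we get $d(x,z_{UV})\le C\beta^\alpha$. As $\Delta_\om$ is H\"older and $p^*$ was arbitrary,
\[
|\Delta_\om(x,y)|\le C\big(|t|^{-1}+\beta^{\alpha^2}\big)\le C\rho^{3M_1/\alpha}\qquad\text{whenever }d(x,y)\le\rho^{M_1}.
\]

Finally let $d(x,y)\le\ep$. Join $x$ to $[y,x]$ inside $W^u(x)$, and $x$ to $[x,y]$ inside $W^s(x)$, by curves of length $O(\ep)$. Divide them into $k$ equal parts by points $x^i$ and $y^j$, and put $z^{ij}=[x^i,y^j]$. By \eqref{eq:Delta},
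\[
\Delta_\om(x,y)=\sum_{0\le i,j<k}\Delta_\om(z^{ij},z^{i+1,j+1}).
\]
By (P2), $d(z^{ij},z^{i+1,j+1})\le\rho^{M_1}$ for some $k\le C\rho^{-M_1/\alpha}$. Hence $\|\Delta_\om\|\le C\rho^{M_1/\alpha}\le C\rho$. \qed

\subsection{Abundance of non-resonant times}

\begin{proposition}\label{prop:many}
Assume (H) and $\Sigma^2>0$. There are a structural $A_1$, constants $c_*,C>0$ and a set $\Om_0$ with $\bbp(\Om_0)>0$ such that the following holds. For $t\ne0$ put
\[
\eta(t)=c_*\min(|t|,|t|^{-2/r}),\qquad\tau(t)=c_*\min(1,|t|^{-A_1/r}).
\]
Then for each $\om\in\Om_0$ and $t\neq0$ there is $0\le j\le C\log(2+|t|)$ such that $\sigma^j\om$ is not $(t,\eta(t),\tau(t))$-resonant.
\end{proposition}

\begin{proof}
Take $A_1=\max(A_0,2Mr_0/\alpha)$. The constant $c_*$ will be chosen small.

\emph{Case 1: for some $\kappa>0$, the set $\Om_0=\{\|\Delta_\om\|\ge\kappa\}$ has positive measure.} We show that $j=0$ works. If $r\ge r_0$ and $|t|\ge t_0$, this is Proposition \ref{prop:key}.

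Otherwise put $\kappa'=\min(\kappa,1/|t|)$. By the intermediate value theorem there are $x,y$ with $d(x,y)\le\ep$ and $|\Delta_\om(x,y)|=\kappa'$. Moving $x$ and $y$ by at most $\delta=c(\kappa')^{1/\alpha}$ changes $\Delta_\om$ by at most $\kappa'/2$. For all such pairs, $\md{t\Delta_\om}\ge|t|\kappa'/2>4\eta(t)$. Since $r<r_0$ or $|t|<t_0$, a small $c_*$ makes $\tau(t)$ small enough for Lemma \ref{lem:chain} with $q=2$. That lemma excludes resonance.

\emph{Case 2: $\|\Delta_\om\|=0$ almost surely.} For nearby points, the definitions give
\begin{gather*}
\Gamma_\om(x,y)+\Gamma_\om(y,z)-\Gamma_\om(x,z)=-\Delta_\om([x,y],[y,z])=0,\\
\Gamma_\om(x,y)-\Gamma_{\sigma\om}(T_\om x,T_\om y)=g_\om(y)-g_\om(x).
\end{gather*}
By the first identity, sums of $\Gamma_\om$ along sufficiently fine closed chains are homotopy invariant. They define a class $\mathbf a_\om\in H^1(X;\R)$, measurable and bounded in $\om$. Since $T_\om$ is homotopic to $T$, the second identity gives $\mathbf a_{\sigma\om}=B\mathbf a_\om$, where $B=(T^*)^{-1}$. We use coordinates given by fixed loops forming a basis of $H_1(X;\Z)$ modulo torsion. Then $B$ is an invertible integer matrix.

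Suppose $\mathbf a_\om=0$ almost surely. Then locally $\Gamma_\om(x,y)=q_\om(y)-q_\om(x)$, with uniformly bounded functions $q_\om$ on $X$. By connectedness $g_\om-q_\om+q_{\sigma\om}\circ T_\om$ is constant on $X$, so $\Sigma^2=0$, a contradiction. Therefore $\Om_0=\{|\mathbf a_\om|\ge\kappa\}$ has positive measure for some $\kappa>0$.

Let $\om\in\Om_0$, and suppose that $\sigma^j\om$ is resonant for all $0\le j\le j_1$. Apply Lemma \ref{lem:chain}, with a fixed small $\delta$, to fine chains along the basis loops. This gives integer vectors $\mathbf k_j$ with
\[
tB^j\mathbf a_\om=2\pi\mathbf k_j+O(\eta(t)).
\]
For small $c_*$ it follows that $\mathbf k_{j+1}=B\mathbf k_j$, that $\mathbf k_0\ne0$, and that $|\mathbf k_j|\le C|t|$.

We finish with a Liouville argument, as in Katznelson's lemma \cite{Ka}. Let $\chi$ be the monic factor of the characteristic polynomial of $B$ that collects the roots of modulus at most $1$. If $\chi(B)\mathbf k_0=0$, the minimal polynomial of $\mathbf k_0$ would be a monic integer polynomial with all roots nonzero and in the closed unit disc. By Kronecker's theorem this contradicts (H). So $\chi(B)\mathbf k_0\neq0$.

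The coordinates of $\chi(B)\mathbf k_0$ are algebraic integers in a fixed number field, with all conjugates $O(|\mathbf k_0|)$. Taking the norm of a nonzero coordinate gives $|\chi(B)\mathbf k_0|\ge c|\mathbf k_0|^{-C}$. This vector lies in the expanding subspace of $B$. Hence
\[
C|t|\ge|\mathbf k_{j_1}|\ge c\,|B^{j_1}\chi(B)\mathbf k_0|\ge c\,e^{cj_1}|\mathbf k_0|^{-C},
\]
and so $j_1\le C\log(2+|t|)$.
\end{proof}

\begin{remark}
The assumptions (H) and $\Sigma^2>0$ are used only in Case 2. If $\Delta_\om\not\equiv0$ with positive probability, then Theorems \ref{thm:ld}--\ref{thm:llt} hold without (H).
\end{remark}

\section{Contraction of the twisted cocycle $\mcl^{it}$}

We keep the notation of \S\ref{sec:twisted}. For $t\ne0$ put
\[
\|f\|_t=\max\big(\|f\|_\infty,\ |f|/(4C_0|t|)\big).
\]
By Lemma \ref{lem:LY}, once $m-l$ exceeds a fixed constant, $\mcl^{it}_{l,m}$ does not increase this norm. Moreover, the seminorm part of $\|\mcl^{it}_{l,m}f\|_t$ is then at most $\|f\|_t/2$.

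\begin{lemma}\label{lem:block}
There are $C_1,c_1>0$ with the following property. Let $0<\eta\le\min(1,|t|)$ and $0<\tau\le1$. Let $N\ge C_1\log\frac{2|t|}{\eta\tau}$ be an integer, and let $0\le l\le j-2N$ and $j+2N\le m\le n$. If $\sigma^j\om$ is not $(t,\eta,\tau)$-resonant, then
\[
\|\mcl^{it}_{l,m}\|_t\le1-c_1\eta^2\tau .
\]
\end{lemma}

\begin{proof}
Suppose not. Then for some $f$ with $\|f\|_t\le1$, the modulus of $\mcl^{it}_{l,m}f$ exceeds $1-c_1\eta^2\tau$ at some point. This value is an average, over the symbols in $[l,m)$, of
\[
Z(\xi)=f(\hT^l\xi)\exp\Big(it\sum_{k=l}^{m-1}g_k^+(\hT^k\xi)\Big),\qquad\|Z\|_\infty\le1 .
\]
Choose $N_0$ such that any two symbols can be joined by a word of length $N_0$, and let $\mathcal I=[j-N-N_0,j+N+N_0]$. Conditioning on the symbols outside $\mathcal I$, we find $\xi^*\in Y$ and probability weights $\mathsf p$ on $Y^*=\{\xi:\xi=\xi^*\text{ off }\mathcal I\}$ with $|\sum\mathsf p(\xi)Z(\xi)|>1-c_1\eta^2\tau$. Hence, for some real $\vartheta$,
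\[
\sum_{\xi\in Y^*}\mathsf p(\xi)\,|Z(\xi)-e^{i\vartheta}|^2\le2c_1\eta^2\tau .
\]

For $\xi\in Y$, let $\hat\xi\in Y^*$ agree with $\xi$ on $[j-N,j+N]$. We choose the left connecting word as a function of $\xi_{j-N}$ alone, and the right one as a function of $\xi_{j+N}$ alone. Bounded distortion and \eqref{eq:gibbs} give $\nu[\xi_{j-N}\dots\xi_{j+N}]\le C\mathsf p(\hat\xi)$.

Call $\xi$ \emph{good} if $|Z(\hat\xi)-e^{i\vartheta}|<\eta/10$ and $d(\pi\hT^k\xi,\partial\cM)>\lambda^{\alpha N/4}$ for all $|k-j|\le N$. By Chebyshev's inequality and Lemma \ref{lem:meas}(c), the other sequences have measure at most $Cc_1\tau+CNe^{-cN}$. This is at most $\tau$ when $c_1$ is small and $C_1$ is large. Let $E$ be the complement of the image of the good set under $\pi_j\hT^j$. The good set is open, so $E$ is Borel. Its measure under $(\pi_j\hT^j)_*\nu\in\mathcal G_{\sigma^j\om}$ is at most $\tau$.

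Write $G_k=g_k\circ\pi_k\circ\hT^k$, and define on $Y^*$
\[
F^-=\sum_{k<j}\big(G_k-G_k(\xi^*)\big),\qquad F^+=\sum_{k\ge j}\big(G_k-G_k(\xi^*)\big).
\]
The interval $\mathcal I$ is at distance at least $N/2$ from $l$ and $m$. The functions $\gamma_l,\gamma_m$ are H\"older, and $|f|\le4C_0|t|$. Therefore $Z=Z(\xi^*)e^{it(F^-+F^+)}+O(|t|e^{-cN})$ on $Y^*$. For large $C_1$, each error $O(|t|e^{-cN})$ in this proof is less than $\eta/100$. So there is a constant $\vartheta'$ such that
\begin{equation}\label{eq:phase}
\md{tF^-(\hat\xi)+tF^+(\hat\xi)-\vartheta'}\le\eta/4\qquad\text{for all good }\xi .
\end{equation}

For $x\notin E$ choose a good $\xi$ with $\pi_j\hT^j\xi=x$, and put $u(x)=-tF^-(\hat\xi)$. Let $x,y\notin E$ have chosen codings $\xi,\xi'$, and suppose $y\in W^u(x)$ in the fibre $\sigma^j\om$. For $j-N\le k\le j-N/2$, (P1) and (P3) give
\[
d(\pi\hT^k\xi,\pi\hT^k\xi')\le C\lambda^{\alpha N/2}<\lambda^{\alpha N/4},
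\]
so $\xi_k=\xi_k'$. Thus $\hat\xi$ and $\hat\xi'$ agree on $(-\infty,j-N/2]$.

Consider $F^-(\hat\xi')-F^-(\hat\xi)$. By this agreement, the terms with $k\le j-3N/4$ sum to $O(e^{-cN})$. In the other terms we may replace $\hat\xi,\hat\xi'$ by $\xi,\xi'$, at a total cost $O(e^{-cN})$. Consequently
\[
u(y)-u(x)=tH^u(x,y)+O(|t|e^{-cN}).
\]
If $y\in W^s(x)$, the symmetric argument gives $F^+(\hat\xi')-F^+(\hat\xi)=H^s(x,y)+O(e^{-cN})$. Then \eqref{eq:phase} yields $\md{u(y)-u(x)-tH^s(x,y)}\le\eta$. So $\sigma^j\om$ is resonant, a contradiction.
\end{proof}

We can now prove the estimate on which Theorems \ref{thm:ld}--\ref{thm:llt} rest.

\begin{thm}\label{thm:cf}
Assume (H) and $\Sigma^2>0$. There are a structural $A$ and a constant $c>0$ such that, for $\bbp$-a.e.\ $\om$ and all large $n$,
\[
\Big|\int e^{itS_n}d\mu^\theta\Big|\le\exp\big(-cn\min(t^2,|t|^{-A/r})\big)
\qquad\text{for all }|\theta|\le\Theta,\ 0<|t|\le e^{\sqrt n}.
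\]
\end{thm}

\begin{proof}
Take $\eta(t)$ and $\tau(t)$ from Proposition \ref{prop:many}. Let $N=\lceil C\log(2+|t|)\rceil$, with $C$ so large that $N$ satisfies the condition of Lemma \ref{lem:block} and exceeds the bound on $j$ in Proposition \ref{prop:many}. Then $N=O(\sqrt n)$.

By the ergodic theorem, for large $n$ there are at least $n\bbp(\Om_0)/2$ times $k\in[0,n)$ with $\sigma^k\om\in\Om_0$. This condition does not involve $t$ or $\theta$. We may therefore select at least $cn/N$ non-resonant times in $[2N,n-2N]$, with gaps of at least $4N$. Cut $[0,n)$ into one block around each selected time and apply Lemma \ref{lem:block} to every block.

Since $\|\mcl^{it}_{l,0}1\|_t\le1$ for $l<0$, formula \eqref{eq:coding} bounds the integral by $\exp(-cn\,\eta(t)^2\tau(t)/N)$. The theorem follows with $A=A_1+5$.
\end{proof}

\section{Properties of $\Lam(\theta)$}

\begin{lemma}\label{lem:analytic}
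There is $\delta>0$ such that every $\Lam_n$ extends analytically to the complex $\delta$-neighbourhood of $[-\Theta,\Theta]$, where $|\Lam_n|\le Cn$.
\end{lemma}

\begin{proof}
Fix $\theta$. By \eqref{eq:dec}, the norm $\|e\|_{(k)}=\sup_{m\ge k}e^{c(m-k)}\|\mcl_{k,m}e\|$ on $\ker\nu_k$ is uniformly equivalent to $\|e\|$. It satisfies $\|\mcl_ke\|_{(k+1)}\le e^{-c}\|e\|_{(k)}$.

Starting from $e_l=0$, define scalars $\lambda_k(z)$ and functions $e_{k+1}\in\ker\nu_{k+1}$ by
\[
\mcl_k^z(1+e_k)=\lambda_k(z)(1+e_{k+1}).
\]
If $\|e_k\|_{(k)}\le1$ and $|z|\le\delta$, then $\lambda_k(z)=1+O(\delta\|g_k^+\|_\infty)$ and $\|e_{k+1}\|_{(k+1)}\le e^{-c}+C\delta$. For small $\delta$ the last bound is at most $1$, so the recursion continues.

Thus $\nu_n(\mcl^z_{l,n}1)=\prod_{k=l}^{n-1}\lambda_k(z)$ has an analytic logarithm bounded by $C\sum_{k<n}\|g_k^+\|_\infty\le Cn$. By \eqref{eq:coding} and Montel's theorem, $\Lam_n(\theta+z)-\Lam_n(\theta)$ extends to $|z|<\delta$ with the same bound. These local extensions agree on the real axis, so they glue.
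\end{proof}

\begin{proposition}\label{prop:Lambda}
Almost surely, $\Lam_n/n$ converges with all derivatives, locally uniformly on $\R$, to a non-random real-analytic function $\Lam$. We have $\Lam(0)=\Lam'(0)=0$ and $\Lam''(0)=\Sigma^2$. If (H) holds and $\Sigma^2>0$, then $\Lam_n''\asymp n$ on $[-\Theta,\Theta]$ for large $n$, and $\Lam'$ is an increasing diffeomorphism of $\R$ onto $(a_-,a_+)$.
\end{proposition}

\begin{proof}
By \eqref{eq:gibbs}, for fixed real $\theta$ the sequence $\Lam_n(\theta)$ is subadditive over $\sigma$ up to a constant. Kingman's theorem gives non-random limits for all rational $\theta$, and it also gives the existence of $a_\pm$. Since $\Theta$ is arbitrary, Lemma \ref{lem:analytic} and Vitali's theorem prove the first two assertions.

By Theorem \ref{thm:cf}, $\operatorname{Re}\Lam_n(\theta+it)-\Lam_n(\theta)\le-cnt^2$ for small $t$. Hence $\Lam_n''(\theta)\ge2cn$. The upper bound is Cauchy's estimate.

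Finally, consider a cylinder on $[0,n)$ whose image contains a maximum point of $S_n$. For $\theta\ge0$ it gives
\[
\theta\max S_n-C(n+\theta)\le\Lam_n(\theta)\le\theta\max S_n,
\]
with $C$ independent of $\theta$ and $\Theta$. So $\Lam(\theta)/\theta\to a_+$, and by convexity $\Lam'(\theta)\to a_+$, as $\theta\to+\infty$. The case $\theta\to-\infty$ is symmetric.
\end{proof}

\section{Large deviation principle and central limit theorem}

We assume (H) and $\Sigma^2>0$, and set $b_0=1/(2A)$. For $|\theta|\le\Theta$ let $s=\Lam_n''(\theta)^{1/2}\asymp\sqrt n$. Let $F_n^\theta$ be the distribution function of $(S_n-\Lam_n'(\theta))/s$ under $\mu^\theta$. Define polynomials $Q_j$ by the formal identity
\[
\exp\Big(\sum_{j\ge3}\frac{n^{j/2-1}\Lam_n^{(j)}(\theta)}{j!\,s^j}z^jy^{j-2}\Big)=\sum_{j\ge0}Q_j(z)y^j .
\]
Then $Q_0=1$, and $Q_j$ has the parity of $j$. Its coefficients are bounded, by Lemma \ref{lem:analytic}. Put
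\[
E_n^\theta(x)=\sum_{0\le j<2b+1}n^{-j/2}Q_j(-\partial_x)\varphi(x).
\]
The Edgeworth polynomials of Theorem \ref{thm:clt} are given by $(P_{j,\om,n}\varphi)'=Q_j(-\partial_x)\varphi$ at $\theta=0$.

\begin{proposition}\label{prop:edge}
If $0<b\le b_0r$, then uniformly in $|\theta|\le\Theta$,
\[
\sup_x\Big|F_n^\theta(x)-\int_{-\infty}^xE_n^\theta\Big|=O(n^{-1/2-b}).
\]
\end{proposition}

\begin{proof}
Let $\Psi(u)$ be the difference of the Fourier transforms of $dF_n^\theta$ and $E_n^\theta\,dx$. By Esseen's smoothing inequality \cite[XVI.3]{Fe}, the supremum is at most
\[
C\int_{|u|\le sn^b}\frac{|\Psi(u)|}{|u|}\,du+\frac C{sn^b}.
\]
The transform of $dF_n^\theta$ is $\exp\big(\Lam_n(\theta+iu/s)-\Lam_n(\theta)-iu\Lam_n'(\theta)/s\big)$ for $|u|<\delta s$. Hence, for $|u|\le n^{1/7}$, Lemma \ref{lem:analytic} and Taylor's formula give
\[
|\Psi(u)|\le Cn^{-1/2-b}|u|^3e^{-u^2/4}.
\]
For $n^{1/7}\le|u|\le sn^b$, put $t=u/s$. Then $nt^2\ge cn^{2/7}$ and $n|t|^{-A/r}\ge n^{1/2}$. By Theorem \ref{thm:cf} and the Gaussian decay of the transform of $E_n^\theta$, we get $|\Psi(u)|\le Ce^{-cn^{2/7}}$ in this range.
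\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Take $\theta=0$ in Proposition \ref{prop:edge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ld}]
Given a compact $J\subset(a_-,a_+)$, choose $\Theta$ with $J\subset\Lam'((-\Theta,\Theta))$. By Proposition \ref{prop:Lambda}, for large $n$ and $a\in J$ the equation $\Lam_n'(\theta)=na$ has a unique solution $\theta$. It converges uniformly to $(\Lam')^{-1}(a)$. Hence $R_n/n$ converges to the Legendre transform of $\Lam$, which has the stated properties.

We use the change of measure of Bahadur and Ranga Rao \cite{BR}. For every interval $I$,
\begin{equation}\label{eq:tilt}
e^{R_n(a)}\mu_\om(S_n-na\in I)=\int_{sx\in I}e^{-\theta sx}\,dF_n^\theta(x).
\end{equation}
Let $J\subset(0,a_+)$ and $I=(0,\infty)$, so that $\theta\ge c>0$. The integrand, extended by zero, has total variation $2$. By Proposition \ref{prop:edge} we may replace $dF_n^\theta$ by $E_n^\theta\,dx$ at a cost $O(n^{-1/2-b})$. Repeated integration by parts then turns the right side of \eqref{eq:tilt} into
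\[
\sum_{k+j<2b}n^{-j/2}(\theta s)^{-k-1}\,\big(\partial_x^kQ_j(-\partial_x)\varphi\big)(0)+O(n^{-1/2-b}).
\]
By parity, only terms with $k+j$ even are nonzero. The term $k=j=0$ equals $1/(\theta s\sqrt{2\pi})$. Factoring it out and grouping the terms by the value of $k+j$ gives the expansion and its coefficients.
\end{proof}

\section{Local central limit theorem}

\begin{proof}[Proof of Theorem \ref{thm:llt}]
By Proposition \ref{prop:edge} with $\theta=0$,
\[
s_n\,\mu_\om(y+S_n\in I)=\int_IE_n^0\big((x-y)/s_n\big)\,dx+O(n^{-b}).
\]
For $|x|\le1$ the integrand is $\varphi(y/s_n)+O(n^{-1/2})$. This proves \eqref{eq:llt1}.

In the same way, \eqref{eq:tilt} gives
\[
s\,e^{R_n(a)}\mu_\om(S_n-na\in I)=\int_Ie^{-\theta x}E_n^\theta(x/s)\,dx+O(n^{-b}).
\]
Since $\varphi$ is even and $Q_1(-\partial_x)\varphi$ is odd, $E_n^\theta(x/s)=(2\pi)^{-1/2}+O(1/n)$ for $|x|\le1$. This proves \eqref{eq:llt2}.
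\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
If (H) fails, there are $m\ge1$ and a nonzero class $\mathbf a\in H^1(X;\Z)$ with $(T^*)^m\mathbf a=\mathbf a$. Let $\Om=\Z/m\Z$ with $\sigma j=j+1$, let $T_j=T$, and let $\mu_j=\mu$ be the SRB measure of $T$.

Represent $(T^*)^{-j}\mathbf a$ by a smooth map $u_j\colon X\to\R/\Z$. Choose an open arc whose preimage has measure at most $1/4$. Composing $u_j$ with a smooth degree one map that sends the complement of this arc to $0$, we may assume $\mu(u_j=0)\ge3/4$. The map $u_{j+1}\circ T-u_j$ is null-homotopic, so it lifts to a real $C^r$ function. Let $g_j$ be this lift minus its mean. Then $S_n$ lies in a single coset of $\Z$ with probability at least $1/2$.

Suppose $\Sigma^2=0$. By the coboundary criterion and Liv\v sic's theorem, $S_m=q\circ T^m-q$ in the fibre $0$, for some continuous real function $q$. Then $\exp 2\pi i(u_0-q)$ is a continuous eigenfunction of the mixing map $T^m$, and so it is constant. This forces $\mathbf a=0$, a contradiction. Thus $\Sigma^2>0$.

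By Chebyshev's inequality, $O(\sqrt n)$ points of the coset carry probability at least $1/4$. So $S_n$ has an atom of mass at least $cn^{-1/2}$. The LCLT on a fixed interval $I$ would bound every atom by $(C|I|+o(1))n^{-1/2}$, and this is impossible when $I$ is short.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} R.~R. Bahadur and R. Ranga Rao, \emph{On deviations of the sample mean}, Ann. Math. Statist. 31 (1960).

\bibitem{Bo} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{CF} R. Castorrini and K. Fernando, \emph{Dolgopyat estimate for partially hyperbolic systems: limit theorems and exponential mixing}, arXiv:2611.06314.

\bibitem{Do1} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998).

\bibitem{Do2} D. Dolgopyat, \emph{Prevalence of rapid mixing in hyperbolic flows}, Ergodic Theory Dynam. Systems 18 (1998).

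\bibitem{DoH} D. Dolgopyat and Y. Hafouta, \emph{Local limit theorems for expanding maps}, arXiv:2407.08690.

\bibitem{DQ} C. Dong and Q. Qiao, \emph{Mixing local limit theorems and Edgeworth expansions for algebraic automorphisms and homogeneous flows}, arXiv:2612.28054.

\bibitem{DFGV} D. Dragi\v cevi\'c, G. Froyland, C. Gonz\'alez-Tokman and S. Vaienti, \emph{A spectral approach for quenched limit theorems for random hyperbolic dynamical systems}, Trans. Amer. Math. Soc. 373 (2020), 629--664.

\bibitem{DrH} D. Dragi\v cevi\'c and Y. Hafouta, \emph{Limit theorems for random expanding or Anosov dynamical systems and vector-valued observables}, Ann. Henri Poincar\'e 21 (2020).

\bibitem{Fe} W. Feller, \emph{An introduction to probability theory and its applications}, vol.~II, 2nd ed., Wiley, 1971.

\bibitem{FH} K. Fernando and P. Hebbar, \emph{Higher order asymptotics for large deviations, Part I}, arXiv:1811.06793.

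\bibitem{FL} K. Fernando and C. Liverani, \emph{Edgeworth expansions for weakly dependent random variables}, arXiv:1803.07667.

\bibitem{FP} K. Fernando and F. P\`ene, \emph{Expansions in the local and the central limit theorems for dynamical systems}, arXiv:2008.08726.

\bibitem{Ha1} Y. Hafouta, \emph{On the asymptotic moments and Edgeworth expansions for some processes in random dynamical environment}, arXiv:1812.06924.

\bibitem{Ha2} Y. Hafouta, \emph{Limit theorems for some time dependent expanding dynamical systems}, Nonlinearity 33 (2020).

\bibitem{HK} Y. Hafouta and Y. Kifer, \emph{Nonconventional limit theorems and random dynamics}, World Scientific, 2018.

\bibitem{Hi} M.~W. Hirsch, \emph{Anosov maps, polycyclic groups and homology}, Topology 10 (1971).

\bibitem{Jo} J.-L. Journ\'e, \emph{A regularity lemma for functions of several variables}, Rev. Mat. Iberoamericana 4 (1988).

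\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{Ka} Y. Katznelson, \emph{Ergodic automorphisms of $\mathbb T^n$ are Bernoulli shifts}, Israel J. Math. 10 (1971).

\bibitem{Ki} Y. Kifer, \emph{Limit theorems for random transformations and processes in random environments}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem{Liu} P.-D. Liu, \emph{Random perturbations of Axiom A basic sets}, J. Stat. Phys. 90 (1998), 467--490.

\bibitem{Ma} A. Manning, \emph{There are no new Anosov diffeomorphisms on tori}, Amer. J. Math. 96 (1974).

\bibitem{Ru} D. Ruelle, \emph{Thermodynamic formalism}, Addison-Wesley, 1978.

\bibitem{TZ} M. Tsujii and Z. Zhang, \emph{Smooth mixing Anosov flows in dimension three are exponentially mixing}, Ann. of Math. 197 (2023).

\bibitem{Wu} W. Wu, \emph{Exponential mixing of frame flows in negative curvature}, arXiv:2612.32366.

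\end{thebibliography}
\end{document}
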